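\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The noncompact $L_p$-Minkowski problem]
{A short proof for the noncompact $L_p$-Minkowski problem with $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Liu on complete,
noncompact convex hypersurfaces with prescribed $p$-curvature, $p<1$.
The two barrier constructions of the original proof are replaced by one
elementary count of the volume of the gradient image of a box.
The same count yields completeness under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, noncompact, strictly convex hypersurface in
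$\mathbb{R}^{n+1}$, and suppose that its spherical image $D$ lies in
$\mathbb{S}^n_-=\{\xi\in\mathbb{S}^n:\xi_{n+1}<0\}$.
We view the support function $H$ and the Gauss curvature $K$ of $M$ as
functions on $D$. The noncompact version of Lutwak's $L_p$-Minkowski problem
\cite{Lu} is to recover $M$ from its $p$-curvature $K|H|^{p-1}$.
For $p<1$ the origin is placed on the concave side of $M$, and the equation
to be solved is
\begin{equation}\label{eqH}
  H=-\hat f K^{\frac1{1-p}}\qquad\text{in }D,
\end{equation}
where $\hat f>0$ is given.

The problem with $p=1$ goes back to Pogorelov \cite{Po} and Chou-Wang
\cite{CW}. Urbas \cite{U} studied \eqref{eqH} for constant $\hat f$, and
Huang-Liu \cite{HL} for $\hat f$ blowing up at $\partial D$.
Weak solutions for finite measures were found by Schneider \cite{S1,S2} when
$p=0,1$ and by Ai-Ye-Zhu \cite{AYZ} when $0<p<1$; for infinite measures and
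$p=1$ see Semenov-Zhao \cite{SZ}.
Our subject is the main theorem \cite[Theorem 1.1]{HL}, which we prove in the
following stronger form. The separate results of \cite{HL} for $p>1$ are not
discussed.

\begin{theorem}\label{main}
Let $p<1$ and $\alpha\in(0,1)$. Let $D$ be a uniformly convex $C^2$-domain with
$\overline D\subset\mathbb{S}^n_-$, and let $\hat f\in C^\alpha(D)$ be
positive. Assume that
\begin{equation}\label{bounds}
  C^{-1}h(\dist(\xi,\partial D))\le\hat f(\xi)\le Cg(\dist(\xi,\partial D))
  \qquad\text{near }\partial D,
\end{equation}
where $C>0$ and $g,h$ are positive functions on $(0,r_0]$ such that
\begin{itemize}
\item[(a)] $\int_0^{r_0}\big(\int_s^{r_0}g^{1-p}(t)\,dt\big)^{1/n}ds<\infty$,
\item[(b)] $\int_0^{r_0}h^{1-p}(t)\,dt=\infty$.
\end{itemize}
Then there is exactly one complete, noncompact, strictly convex hypersurface
with spherical image $D$ whose support function belongs to
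$C^{2,\alpha}(D)\cap C(\overline D)$, solves \eqref{eqH}, and vanishes on
$\partial D$. This remains true when {\rm(b)} is weakened to
\begin{itemize}
\item[(b$'$)] $\limsup_{t\to0}\,t^{p-1}\int_t^{2t}h^{1-p}(s)\,ds=\infty$.
\end{itemize}
\end{theorem}

As usual, H\"older conditions on open sets are local, and (b) refers to
divergence at $0$. No continuity or monotonicity of $g,h$ is needed.
Condition (b) implies (b$'$), because a bound
$\int_t^{2t}h^{1-p}\le Ct^{1-p}$ can be summed over $t=2^{-j}$.

The statement in \cite{HL} also assumes $\hat f\in L^{1-p}(D)$. That assumption
is incompatible with \eqref{bounds} and (b), which give
$\int_D\hat f^{1-p}=\infty$ by the coarea formula. We have therefore dropped
it; it is also absent from \cite[Theorem 3.1]{HL}, the result from which the
theorem is deduced there. Under (b$'$) integrable data do occur. If
$\hat f^{1-p}$ is comparable to $\dist(\cdot,\partial D)^{-\gamma}$, then (a)
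and (b) cover $1\le\gamma<n+1$, whereas (a) and (b$'$) cover $p<\gamma<n+1$.

The only earlier proof that we know is the one in \cite{HL}, modelled on
\cite{CW}. It builds a subsolution from $g$ and a supersolution from $h$ near
the boundary and computes their Hessian determinants. Both are continued to
the interior by means of auxiliary equations, the second is smoothed, and
Perron's method and comparison are applied.

We replace both constructions by the following count. A cap of height $t$ at
the boundary is comparable to a box of volume $t^{(n+1)/2}$, and the integral
of $g^{1-p}(\dist)$ over its part at distance between $t$ and $2t$ from the
boundary is about $t^{(n-1)/2}\int_t^{2t}g^{1-p}$. For a convex function on a
box, volume times Monge-Amp\`ere mass measures the $n$-th power of the depth
(Lemma \ref{box}). Hence each dyadic layer contributes a depth of about
$t\big(\int_t^{2t}g^{1-p}\big)^{1/n}$, and (a) makes these depths summable.
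Read in the other direction, the same count gives completeness. No barrier has
to be guessed, differentiated or glued.

Several ingredients are borrowed. Lemma \ref{box} is Aleksandrov's estimate
together with its standard converse, see \cite{F,G}. Urbas \cite{U} used the
volume of a gradient image to prove gradient blow-up, for a radial comparison
function; see \cite[Lemma 3.6]{HL}. Adding solutions to obtain a subsolution
is a familiar use of superadditivity \cite{RT}, and summation over dyadic
scales is familiar from Wolff potential estimates \cite{La}. Mohammed \cite{M}
linked the singular Dirichlet problem, for smooth data, to the one without the
singular factor. Regularisation followed by Schauder's theorem is customary
for singular equations, see for instance \cite{BO}.

In \S2 we pass to a Euclidean domain, list the textbook facts that we use, and
prove the box estimates. Existence and uniqueness are shown in \S3.1, and
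completeness in \S3.2.

\section{Preliminaries}

\subsection{Support function and homogeneous extension}
We recall the standard reduction, cf.\ \cite{CW} and \cite[\S2]{HL}. Put
\[
  q=1-p>0,\qquad \mu(x)=\sqrt{1+|x|^2},\qquad \xi(x)=\frac{(x,-1)}{\mu(x)},
  \qquad \Omega=\xi^{-1}(D).
\]
Central projection takes great circles to lines and preserves order of contact,
so $\Omega\subset\mathbb{R}^n$ is a bounded, uniformly convex $C^2$-domain.

Let $M$ be strictly convex with spherical image $D$ and $H\in C^2(D)$.
The function $u(x)=\mu(x)H(\xi(x))=\sup_{P\in M}\langle P,(x,-1)\rangle$ is
convex, and it determines $M$, since the point of $M$ with normal $\xi(x)$ is
\begin{equation}\label{param}
  \big(Du(x),\,x\cdot Du(x)-u(x)\big).
\end{equation}
Moreover $1/K=\mu^{n+2}\det D^2u$. Thus, for $u<0$, Equation \eqref{eqH} is
equivalent to
\begin{equation}\label{equ}
  |u|^q\det D^2u=R\qquad\text{in }\Omega,
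\end{equation}
with $R=\mu^{q-n-2}(\hat f\circ\xi)^q$.

Conversely, let $u\in C^2(\Omega)$ satisfy $D^2u>0$ and
$Du(\Omega)=\mathbb{R}^n$. Then \eqref{param} parametrises the graph of the
Legendre transform of $u$, which is an entire $C^2$ function with positive
definite Hessian. This graph is complete, noncompact and strictly convex. Its
spherical image is $D$, and its support function is given by $H\circ\xi=u/\mu$.

\subsection{Generalised solutions}
The Monge-Amp\`ere measure of a convex function $w$ on $\Omega$ is
$\omega[w](E)=|\partial w(E)|$, where $\partial w$ is the subdifferential.
It equals $\det D^2w\,dx$ if $w\in C^2$, and
$\omega[\lambda w+\ell]=\lambda^n\omega[w]$ for $\lambda>0$ and affine $\ell$.
Let $\mathcal S$ be the set of convex functions in $C(\overline\Omega)$ that
vanish on $\partial\Omega$. A nonzero member of $\mathcal S$ is negative
throughout $\Omega$. The following facts can be found in \cite{F,G}; the last
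is due to Caffarelli \cite{C1,C2} and serves only for interior regularity.

\begin{itemize}
\item[(F1)] One has $\omega[w_1+w_2]\ge\omega[w_1]+\omega[w_2]$. If $w_j\to w$
locally uniformly, then $\omega[w_j]\to\omega[w]$ against test functions in
$C_c(\Omega)$.
\item[(F2)] Let $w_1,w_2\in C(\overline\Omega)$ be convex and let
$O\subset\Omega$ be open. If $\omega[w_1]\le\omega[w_2]$ in $O$ and
$w_1\ge w_2$ on $\partial O$, then $w_1\ge w_2$ in $O$.
\item[(F3)] For each bounded measurable $F\ge0$ there is a unique
$w\in\mathcal S$ with $\omega[w]=F\,dx$. For each constant $k$, the solutions
with $F\le k$ form a relatively compact subset of $C(\overline\Omega)$.
\item[(F4)] Let $U$ be a bounded convex domain, and let $w\in C(\overline U)$
be convex and constant on $\partial U$. If $\omega[w]=F\,dx$ with
$F\in C^\alpha(\overline U)$ and $\min F>0$, then $w\in C^{2,\alpha}(U)$.
\end{itemize}

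\subsection{Convex functions on a box}
Let $Q$ be a translate of $\prod_{i=1}^n[-a_i,a_i]$, and write $2Q$ for the
concentric box of twice the size.

\begin{lemma}\label{box}
Let $w\in C(\overline\Omega)$ be convex.
\begin{itemize}
\item[(i)] If $E\subset\Omega\cap Q$ is open, $w\ge0$ on $\partial E$, and
$w(y)<0$ at a point $y\in E$, then
$|w(y)|^n\le(n/2)^n\,|Q|\,\omega[w](E)$.
\item[(ii)] If $2Q\subset\Omega$, $w\le0$, and $y$ is the centre of $Q$, then
$|w|\le2|w(y)|$ on $Q$ and $|Q|\,\omega[w](Q)\le8^n|w(y)|^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $|\eta_i|<|w(y)|/(2na_i)$ for all $i$, then
$w(x)-\eta\cdot(x-y)>w(y)$ on $\partial E$. So this function has a minimum
in $E$, and $\eta\in\partial w(E)$. These $\eta$ fill a box of volume
$(2|w(y)|/n)^n/|Q|$.

(ii) For $x\in Q$ we have $2w(y)\le w(x)+w(2y-x)\le w(x)$. If
$\eta\in\partial w(x)$, then $0\ge w(x\pm a_ie_i)\ge w(x)\pm a_i\eta_i$, so
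$|\eta_i|\le2|w(y)|/a_i$. Hence $\partial w(Q)$ lies in a box of volume
$(8|w(y)|)^n/|Q|$.
\end{proof}

\section{Proof of the theorem}

Call $d\in C(\overline\Omega)$ a \emph{defining function} if $d>0$ in $\Omega$
and $d$ extends to a $C^2$ function near $\partial\Omega$, with $d=0$ and
$Dd\ne0$ on $\partial\Omega$. The signed distance to a $C^2$ hypersurface is
$C^2$ near it, on the sphere as in $\mathbb{R}^n$. Hence both
$\dist(\xi(x),\partial D)$ and $\dist(x,\partial\Omega)$ are defining
functions. The first occurs in Theorem \ref{main}, the second in
\cite[Theorem 3.1]{HL}.

\begin{theorem}\label{pde}
Let $\Omega$ be a bounded, uniformly convex $C^2$-domain with a defining
function $d$, and let $q=1-p>0$. Let $R\in C^\alpha(\Omega)$ be positive, with
\[
  C^{-1}h^q(d)\le R\le Cg^q(d)\qquad\text{near }\partial\Omega,
\]
where $g$ and $h$ satisfy {\rm(a)} and {\rm(b$'$)}. Then \eqref{equ} has a
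unique solution $u\in\mathcal S\cap C^{2,\alpha}(\Omega)$, and $Du$ is a
diffeomorphism of $\Omega$ onto $\mathbb{R}^n$. In particular
$|Du(x)|\to\infty$ as $x\to\partial\Omega$.
\end{theorem}

This implies Theorem \ref{main}. Indeed, take
$d(x)=\dist(\xi(x),\partial D)$ and $R$ as in \S2.1. Since $\mu$ is bounded
above and below, Theorem \ref{pde} applies, and \eqref{param} is a
hypersurface with all the required properties. Any other such hypersurface
gives a function $\tilde u\in\mathcal S\cap C^{2,\alpha}(\Omega)$, which is
nonzero by \eqref{param}. So $\tilde u$ is negative and solves \eqref{equ}.
Therefore $\tilde u=u$, and the hypersurfaces coincide.

It remains to prove Theorem \ref{pde}. \emph{Coordinates at
$z\in\partial\Omega$} are orthonormal coordinates with origin $z$ and inner
normal $e_n$. In these coordinates
\begin{equation}\label{geom}
  |x|^2\le Cx_n\quad\text{in }\Omega,\qquad\quad
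  c\le\partial_nd\le C\quad\text{for }|x|\le c.
\end{equation}
The first inequality is uniform convexity, and the second follows from the
uniform continuity of $Dd$. Here and below, $c$ and $C$ are positive constants
independent of $z$ and of the small parameter $t$.

\subsection{Existence}

\begin{lemma}\label{layers}
There is $v\in\mathcal S$ with $\omega[v]\ge R\,dx$.
\end{lemma}

\begin{proof}
For $t=2^{-j}$, $j\in\mathbb{Z}$, let $L_t=\{t\le d\le2t\}$. These compact
sets cover $\Omega$ and are empty for large $t$. By (F3) there is
$v_t\in\mathcal S$ with $\omega[v_t]=R\chi_{L_t}dx$. Put $m_t=\max|v_t|$.
It suffices to show that $\sum m_t<\infty$, for then $v=\sum v_t$ lies in
$\mathcal S$, and $\omega[v]\ge\sum\omega[v_t]\ge R\,dx$ by (F1).

Let $t$ be small. Comparing $v_t$ with a constant in $\Omega\setminus L_t$,
we see from (F2) that $v_t(y)=-m_t$ for some $y\in L_t$. Use coordinates at
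the boundary point nearest to $y$. Then $y_n\le\lambda t$ for a fixed
constant $\lambda$, by \eqref{geom}. Consider
\[
  E=\Omega\cap\{x_n<2\lambda t\},\qquad
  w=v_t+\frac{m_t}{2\lambda t}\,x_n .
\]
We have $w\ge0$ on $\partial E$ and $w(y)\le-m_t/2$. By \eqref{geom},
$|x|\le C\sqrt t$ on $E$, so $E$ lies in a box of volume $Ct^{(n+1)/2}$.
Substituting $s=d(x)$ on each line parallel to $e_n$, we also get
\[
  \omega[w](E)=\int_{E\cap L_t}R\,dx\le Ct^{\frac{n-1}2}\int_t^{2t}g^q(s)\,ds .
\]
Lemma \ref{box}(i) now gives
\[
  m_t\le Ct\Big(\int_t^{2t}g^q\Big)^{1/n}
  \le 2C\int_{t/2}^t\Big(\int_s^{r_0}g^q\Big)^{1/n}ds,
\]
and the right hand side is summable by (a).
\end{proof}

\begin{lemma}\label{exist}
Equation \eqref{equ} has a unique solution
$u\in\mathcal S\cap C^{2,\alpha}(\Omega)$.
\end{lemma}

\begin{proof}
Fix $k\in\mathbb{N}$. For $w\in C(\overline\Omega)$, define $Tw\in\mathcal S$ by
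\[
  \omega[Tw]=\frac{R}{|w|^q+R/k}\,dx .
\]
The density is at most $k$, so by (F3) the map $T$ is well defined and has
relatively compact range. It is also continuous: if $w_j\to w$, the densities
converge boundedly, so every limit point of $Tw_j$ equals $Tw$ by (F1) and the
uniqueness in (F3). Schauder's fixed point theorem gives $u_k\in\mathcal S$ with
\begin{equation}\label{approx}
  \big(|u_k|^q+R/k\big)\,\omega[u_k]=R\,dx .
\end{equation}

Let $\varepsilon>0$, and let $v$ be as in Lemma \ref{layers}. In the set
$\{u_k<-\varepsilon\}$ we have
$\omega[u_k]\le\varepsilon^{-q}R\,dx\le\omega[\varepsilon^{-q/n}v]$. Hence
\begin{equation}\label{C0}
  \varepsilon^{-q/n}v-\varepsilon\le u_k\le0
\end{equation}
holds in this set by (F2), and it holds trivially outside it. Thus the convex
functions $u_k$ are uniformly bounded, and a subsequence converges locally
uniformly to a convex function $u$. Since $u$ satisfies \eqref{C0} for every
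$\varepsilon$, it belongs to $\mathcal S$. By (F1), we may pass to the limit
in \eqref{approx} and obtain $|u|^q\omega[u]=R\,dx$. In particular
$u\not\equiv0$, so $u<0$ in $\Omega$, and $R|u|^{-q}$ is positive and locally
$C^\alpha$. Applying (F4) on the sets $\{u<-\varepsilon\}$, we get
$u\in C^{2,\alpha}(\Omega)$.

If $\tilde u$ is another solution, then in $O=\{u<\tilde u\}$ we have
$|u|>|\tilde u|$, and so $\omega[u]\le\omega[\tilde u]$. As $u=\tilde u$ on
$\partial O$, (F2) shows that $O$ is empty. By symmetry, $u=\tilde u$.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{complete}
The solution $u$ satisfies $Du(\Omega)=\mathbb{R}^n$.
\end{lemma}

\begin{proof}
Take coordinates at any $z\in\partial\Omega$, so that $d=ax_n+O(|x|^2)$ with
$a=\partial_nd(0)>0$. Let $y_t=\frac{3t}{2a}e_n$ be the centre of the box
\[
  Q=\Big\{|x_i|\le\theta\sqrt t\ \text{ for }i<n,\quad
  \tfrac{9}{10}t\le ax_n\le\tfrac{21}{10}t\Big\}.
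\]
Fix $\theta>0$ so small that $|d-ax_n|\le t/10$ on $2Q$ for all small $t$.
Since $ax_n\ge3t/10$ on $2Q$, we have $d>0$ there, and so $2Q\subset\Omega$.
Also $d\le t$ on the bottom of $Q$ and $d\ge2t$ on its top. Substituting
$s=d(x)$ as before, and then using \eqref{equ} and Lemma \ref{box}(ii), we find
\[
  c\,t^n\int_t^{2t}h^q\le|Q|\int_QR\,dx
  =|Q|\int_Q|u|^q\,d\omega[u]\le2^q8^n|u(y_t)|^{n+q}.
\]
Divide by $t^{n+q}$. Condition (b$'$) then shows that $|u(y_t)|/|y_t|$ is
unbounded as $t\to0$.

Consequently, for $\eta\in\mathbb{R}^n$, the function $u-\eta\cdot x$ cannot
attain its minimum over $\overline\Omega$ at $z$, as this would give
$|u(y_t)|\le|\eta||y_t|$. Since $z$ was arbitrary, the minimum is attained at
an interior point, where $Du=\eta$.
\end{proof}

Finally, $u$ is convex and $\det D^2u>0$, so $D^2u>0$ and $Du$ is an injective
local diffeomorphism. It is onto by Lemma \ref{complete}. This proves
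Theorem \ref{pde}, and with it Theorem \ref{main}.

\end{document}
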